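\documentclass[aps,nofootinbib,prd,preprint,tightenlines,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,citecolor=violet,linkcolor=blue]{hyperref}
\usepackage{slashed}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\dN}{\Delta N_{\rm eff}}

\begin{document}

\title{Constraining charmed-hadron decays into a massless dark photon\\ with dark radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charmed hadrons can decay into a massless dark photon through $c\to u$ dipole couplings
$\CC$ and $\CC_5$. The best present limit, from BESIII, is
$|\CC|^2+|\CC_5|^2<8.2\times10^{-17}\,{\rm GeV}^{-2}$, which leaves room for branching
fractions of a few times $10^{-5}$. We show that couplings of this size would have kept the
dark photon in equilibrium in the early Universe for longer than the latest measurements of
the radiation density allow. The relic density increases monotonically with the production
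rate, to which other couplings can only add. With leading-order thermal rates, a standard
expansion history and $\dN<0.107$, we obtain
$|\CC|^2+|\CC_5|^2<1.0\times10^{-18}\,{\rm GeV}^{-2}$ for reheating temperatures above
10\,GeV, about eighty times below the BESIII limit. The bound weakens by a factor of about
four if reheating occurred at only 0.32\,GeV, and by a factor of 1.5 if the dark photon
belongs to a self-thermalized dark sector of arbitrary size. It restricts the branching
fractions of $D\to V\bar\gamma$ and of the two-body baryon modes to about $4\times10^{-7}$
or less. A signal near the current experimental sensitivity would therefore point to a
nonstandard cosmological history.
\end{abstract}

\maketitle

\section{Introduction}

Many extensions of the standard model (SM) contain a dark sector with its own Abelian gauge
symmetry. If that symmetry is unbroken, its gauge boson $\bar\gamma$ is massless and can be
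defined so that it has no renormalizable coupling to SM fermions~\cite{Holdom}. Its leading
interactions with them are then dipole operators~\cite{Dobrescu}, which may change
flavor~\cite{Gabrielli}. For the $u$ and $c$ quarks these are
\begin{align}\label{L}
{\cal L}_{uc\bar\gamma}=\overline u\,(\CC+\gamma_5\CC_5)\,\sigma^{\mu\nu}c\,\bar F_{\mu\nu}
+{\rm H.c.}\,,
\end{align}
where $\bar F_{\mu\nu}$ is the dark field strength. We normalize the coefficients at the
charm scale and define
\begin{align}
C^2=|\CC|^2+|\CC_5|^2\,,\qquad \hat c=\frac{C^2}{10^{-18}\,{\rm GeV}^{-2}}\,.
\end{align}

Su and Tandean~\cite{ST} calculated the two-body decays of charmed hadrons induced by
Eq.\,(\ref{L}). Taking $C^2<1.9\times10^{-16}\,{\rm GeV}^{-2}$ from the model of
Ref.\,\cite{Gabrielli}, they found branching fractions of up to $7.7\times10^{-5}$. BESIII
subsequently searched for $\Lambda_c^+\to p\bar\gamma$~\cite{BES1} and for
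$D^0\to\omega\bar\gamma,\gamma\bar\gamma$~\cite{BES2}. Its result
${\cal B}(D^0\to\omega\bar\gamma)<1.1\times10^{-5}$ gives
\begin{align}\label{BES}
C^2<8.2\times10^{-17}\,{\rm GeV}^{-2}
\end{align}
at 90\% confidence level (CL). To our knowledge this is still the strongest
limit~\cite{LiYou}, and recent phenomenological studies~\cite{Eguren,Hiller,Akopov} also
take their constraints on these couplings from laboratory data.

The same operators create dark photons in the primordial plasma, and the relics contribute
an amount $\dN$ to the effective number of neutrinos. This way of probing a massless dark
photon is well established~\cite{Dobrescu,Brust}. Salvio~\cite{Salvio} computed the
production rate at high temperature, and Caloni {\it et al.}~\cite{Caloni} derived limits
on the dipole couplings to leptons. Production through flavor-changing quark decays has
been studied for axions~\cite{Baumann,Arias,DEramo}, and is reviewed in
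Ref.\,\cite{Ziegler}. We borrow that mechanism here.

What makes it effective for Eq.\,(\ref{L}) is recent progress in cosmology. A new
measurement of primordial helium, combined with deuterium, cosmic microwave background
(CMB) and baryon acoustic oscillation data, gives~\cite{GH}
\begin{align}\label{Nlim}
\dN<0.107\qquad(95\%\ {\rm CL})\,.
\end{align}
An analysis using only the light elements and Planck finds $\dN\le0.125$~\cite{Yeh}. A
thermalized boson with two polarizations violates Eq.\,(\ref{Nlim}) if it decouples below
about 0.6\,GeV. This is the range of temperatures in which charm decays are most efficient
relative to the expansion.

In this paper we turn this observation into a limit on $C^2$. We assume that the Universe
was radiation dominated below some temperature $T_R$, with no later entropy release, and
that dark radiation was not subsequently converted into SM particles. Our limits depend on
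these assumptions, whereas Eq.\,(\ref{BES}) does not.

In Sec.\,\ref{relic} we show that a lower bound on the production rate yields one on $\dN$,
and in Sec.\,\ref{rates} we give the rate. Section~\ref{limits} presents the limits and
their uncertainties, and Sec.\,\ref{dark} extends them to interacting dark sectors.
Section~\ref{hadrons} treats the charmed-hadron decays, and Sec.\,\ref{concl} contains our
conclusions. Two appendices provide the derivation of the rates and the numerical details.

\section{Relic density of dark photons\label{relic}}

Suppose first that $\bar\gamma$ is the only light dark particle. To leading order in its
couplings, and to all orders in the SM ones, its occupation number per helicity
obeys~\cite{BSW}
\begin{align}\label{kin}
(\partial_t-Hk\,\partial_k)f=\Gamma(k,T)\,\big[n_B(k/T)-f\big]\,,\qquad
\Gamma=\big(1-e^{-k/T}\big)\,\Gamma_{\rm abs}\ge0\,.
\end{align}
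Here $H$ is the Hubble rate, $n_{B,F}(x)=1/(e^x\mp1)$, and $\Gamma_{\rm abs}$ is the
absorption rate. The latter is a thermal two-point function of the current to which
$\bar\gamma$ couples.

The strong and electromagnetic interactions conserve each quark flavor. The operators in
Eq.\,(\ref{L}) therefore do not interfere with operators of any other flavor content, up to
negligible weak effects, and other couplings can only increase $\Gamma$.

Nor can $\CC$ and $\CC_5$ cancel each other. For a polarization vector $\varepsilon$ of
definite helicity, $\gamma_5\slashed\varepsilon\slashed k=\pm\slashed\varepsilon\slashed k$.
The two terms in Eq.\,(\ref{L}) thus enter with coefficients $\CC\pm\CC_5$ and
$\CC^*\mp\CC_5^*$. At vanishing chemical potentials their correlators are equal by charge
conjugation. The rate for either helicity is consequently proportional to
$|\CC+\CC_5|^2+|\CC-\CC_5|^2=2C^2$, the combination that governs the hadron decays.

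Let $g_s(T)$ and $g_\rho(T)$ be the SM degrees of freedom in entropy and energy. Entropy
conservation allows us to label each mode by a constant $q$, with\footnote{We neglect the
heat lost by the SM plasma to $\bar\gamma$. It shifts $k/T$ by about one percent at most,
in the direction that increases $\dN$.}
\begin{align}
k/T=q\,r(T)\,,\qquad r(T)=\big[g_s(T)/64\big]^{1/3}\,,
\end{align}
where 64 is a convenient reference value. The final distribution gives
\begin{align}\label{Neff}
\dN=N_0\,\frac{15}{\pi^4}\int_0^\infty dq\,q^3f(q)\,,\qquad
N_0=\frac87\Big(\frac{10.75}{64}\Big)^{4/3}=0.1059\,.
\end{align}
Sudden decoupling at $T$ corresponds to $f=n_B(qr)$ and reproduces the usual result
$N_{\rm eq}(T)=N_0/r^4$.

For a given mode, write $n(t)=n_B(qr)$ and $\tau(t)=\int_t^{t_f}\Gamma\,dt'$. Solving
Eq.\,(\ref{kin}) and integrating by parts, we find
\begin{align}\label{sol}
f(t_f)=f(t_i)\,e^{-\tau(t_i)}+n(t_i)\big[1-e^{-\tau(t_i)}\big]
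+\int_{t_i}^{t_f}dt\;\dot n(t)\,\big[1-e^{-\tau(t)}\big]\,.
\end{align}
The first term is nonnegative. Since $g_s$ falls as the Universe cools, $\dot n\ge0$, and
the other two terms are nondecreasing functions of $\tau$.

It follows that we obtain a lower bound on $\dN$ by setting $f(t_i)=0$ and replacing
$\Gamma$ with any smaller nonnegative function. In particular, $\Gamma$ may be set to zero
at temperatures where we cannot estimate it. The resulting bound increases with $C^2$, so
that if it excludes one value of $C^2$ it excludes all larger ones.

\section{Production by charm quarks\label{rates}}

For $T\lesssim m_c$ the lowest-order processes are $c\leftrightarrow u\bar\gamma$ and their
charge conjugates. We treat the quarks as quasiparticles with squared masses
$m_c^2+m_\infty^2$ and $m_\infty^2$, where $m_\infty^2=4\pi\alpha_sT^2/3$ is the thermal mass
of a hard quark~\cite{Weldon}. With full quantum statistics, the calculation in
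Appendix~\ref{appA} yields
\begin{align}\label{Gdec}
\Gamma_{\rm dec}=\frac{3\,C^2m_c^4\,T}{\pi k^2}\,
\ln\frac{1+e^{-E_0/T}}{1+e^{-(E_0+k)/T}}\,,\qquad
E_0=\frac{m_c^2}{4k}+\frac{m_\infty^2k}{m_c^2}\,.
\end{align}
We use this only for $0.25\,{\rm GeV}<T<1$\,GeV. The lower end lies well above the QCD
crossover, in a region where lattice data on charm fluctuations are consistent with
quarklike excitations~\cite{MPS}.

We take $m_c=1.27$\,GeV, the $\overline{\rm MS}$ mass, and $m_\infty^2=3T^2/2$. The latter
corresponds to $\alpha_s=0.36$, which exceeds $\alpha_s(2\pi T)$ throughout this interval.
Both choices weaken the final limit relative to the alternatives examined in
Sec.\,\ref{limits}.

For $T>m_c$ the scatterings $\bar\gamma g\to c\bar u$, $\bar\gamma u\to cg$ and
$\bar\gamma c\to ug$, together with their conjugates, dominate. For massless quarks they
are infrared finite, and Appendix~\ref{appA} shows that their leading-order rate satisfies
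\begin{align}\label{Gsc}
\Gamma_{\rm sc}\ \ge\ \frac{32}{\pi^2}\Big[1+\frac{3\zeta(3)}{4}\Big]\,\alpha_sC^2T^3
\big(1-e^{-k/T}\big)\,.
\end{align}
We use this only for $2\,{\rm GeV}<T<10$\,GeV, where $m_c^2$ is a few percent or less of
the typical squared collision energy. We ignore the slow growth of $C^2$ with the
renormalization scale. At all other temperatures we set $\Gamma=0$.

For the expansion rate we take $H=1.66\,(g_\rho+2)^{1/2}\,T^2/M_{\rm Pl}$, with
$M_{\rm Pl}=1.22\times10^{19}$\,GeV. This includes the largest energy density that the
plasma can give to $\bar\gamma$. Between 2 and 10\,GeV we have $g_\rho\le83.1$ and
$g_s\le83.0$~\cite{Borsanyi}, as well as $\alpha_s(2\pi T)\gtrsim0.125$, $r>1$ and
$dt\ge|d\ln T|/H$. The optical depth of this interval is then at least
\begin{align}\label{tau0}
\tau_0(q)=4.8\,\hat c\,\big(1-e^{-q}\big)\,.
\end{align}
By Eq.\,(\ref{sol}), each mode leaves the interval with
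$f\ge(1-e^{-\tau_0})\,n_B(1.0905\,q)$. For $\hat c\gtrsim1$ this supplies
$\dN\simeq0.074$ before the decays become important.

\section{Limits on the couplings\label{limits}}

We evaluate Eqs.\,(\ref{Neff}) and (\ref{sol}) with the lattice equation of state of
Ref.\,\cite{Borsanyi}. The quadrature is short enough to be done by hand and is set out in
Appendix~\ref{appB}. Table~\ref{tabN} lists the results.

\begin{table}[t]
\caption{Lower bounds on $\dN$ for several values of $\hat c$, and the upper limits on
$\hat c$ implied by the measurements of Refs.\,\cite{GH,Yeh}. The BESIII limit is
$\hat c<82$.\label{tabN}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
& \multicolumn{5}{c}{minimum $\dN$} & \multicolumn{2}{c}{maximum $\hat c$}\\
$T_R$ (GeV) & $\hat c=0.5$ & 1 & 2 & 3 & 4 & $\dN<0.107$ & $\dN<0.125$\\ \hline
$\ge10$   & 0.089 & 0.107 & 0.124 & 0.134 & 0.139 & 1.0 & 2.1\\
$\ge1$    & 0.048 & 0.077 & 0.110 & 0.126 & 0.135 & 1.9 & 3.0\\
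$\ge0.4$  & 0.036 & 0.062 & 0.097 & 0.117 & 0.129 & 2.5 & 3.7\\
$\ge0.32$ & 0.022 & 0.041 & 0.070 & 0.090 & 0.105 & 4.2 & 6.2
\end{tabular}
\end{ruledtabular}
\end{table}

From Eq.\,(\ref{Nlim}) we obtain our main result,
\begin{align}\label{main}
|\CC|^2+|\CC_5|^2\ <\ \frac{1.0\times10^{-18}}{\rm GeV^2}\qquad(T_R\ge10\,{\rm GeV})\,.
\end{align}
This is about 80 times below Eq.\,(\ref{BES}) and 190 times below the benchmark of
Ref.\,\cite{ST}. The dependence on $T_R$ is mild because the decays are most efficient at
low temperature. Even for $T_R=0.32$\,GeV the improvement over BESIII is a factor of about
twenty.

The main theoretical uncertainty comes from Eq.\,(\ref{Gdec}). It is a leading-order rate
used where $\alpha_s\sim0.3$, and we have not computed the complete ${\cal O}(\alpha_s)$
correction. Section~\ref{relic} tells us how such an error propagates. If the true rate is
at least $\kappa$ times the one we use, every limit in Table~\ref{tabN} holds after
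division by $\kappa$. Thus Eq.\,(\ref{main}) remains stronger than Eq.\,(\ref{BES}) unless
our rate is too large by a factor of eighty.

We expect the rate to be too small instead. The real scatterings that we omit below 2\,GeV
are sizable: extrapolated to $T=0.45$\,GeV and $k=3.3\,T$, Eq.\,(\ref{Gsc}) is as large as
Eq.\,(\ref{Gdec}). We also discard all production below 0.25\,GeV, where each dark photon
would contribute the most to $\dN$.

The inputs matter less. The coefficient 1.0 in Eq.\,(\ref{main}) becomes 0.7 if we set
$m_\infty=0$, and also 0.7 if we instead take $m_c=1.5$\,GeV. It becomes 1.4 if $g_s$ and
$g_\rho$ are raised by 5\% at all temperatures above 0.25\,GeV.

The new cosmological data are essential. Since we stop production at 0.25\,GeV, our bound
on $\dN$ cannot exceed $N_{\rm eq}(0.25\,{\rm GeV})=0.169$. It therefore gives no constraint
when compared with the older Planck limit of about 0.3. For the same reason, a later
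increase of the SM entropy by a factor of 1.4 would remove the constraint as derived here.
On the other hand, the light elements alone give $\dN<0.151$~\cite{Yeh}, without any use of
the CMB. For $T_R\ge10$\,GeV this already implies $\hat c<10$.

\section{Interacting dark sectors\label{dark}}

Models that generate Eq.\,(\ref{L}), such as that of Ref.\,\cite{Gabrielli}, may contain
light particles with dark charge. These can absorb dark photons and redistribute their
energy, in which case Eq.\,(\ref{sol}) does not apply. A limit still follows from the energy
transferred to the dark sector, an idea used for other portals in Ref.\,\cite{ARS}.

Let the dark sector contain any number of species, in internal equilibrium at a temperature
$T_D$, with energy density $\rho_D$ and pressure at most $\rho_D/3$. We assume that its
energy has passed into free-streaming radiation by the time of nucleosynthesis. Let $N(t)$
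denote $a^4\rho_D$, with $a$ the scale factor, normalized as in Eq.\,(\ref{Neff}). Its final
value is then $\dN$.

The dark photons have $f=n_B(q/\xi)$ with $\xi=T_D/(rT)$. They carry only part of $\rho_D$,
so that
\begin{align}\label{xi}
N\ge N_0\,\xi^4\,.
\end{align}
Whenever $N<N_{\rm eq}(T)$, this gives $T_D<T$. Heat then flows into the dark sector through
every available portal, and the expansion cannot reduce $a^4\rho_D$. Hence $N$ does not
decrease, and
\begin{align}\label{flow}
\frac{dN}{dt}\ \ge\ N_0\,\frac{15}{\pi^4}\int_0^\infty dq\,q^3\,\Gamma\,
\big[n_B(qr)-n_B(q/\xi)\big]\,.
\end{align}
The integrand is nonnegative, so we may again lower $\Gamma$. Our expression for $H$ also
remains an upper bound in this regime.

Below $T=0.5$\,GeV we have $N_{\rm eq}\ge0.114$. If $N$ exceeded 0.107 at any such time, it
could never fall below that value again. Equation~(\ref{Nlim}) therefore requires
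$N\le0.107$ throughout this period, and Eq.\,(\ref{xi}) gives $\xi\le1.0025$. Inserting this
and Eq.\,(\ref{Gdec}) into Eq.\,(\ref{flow}) and integrating down to 0.25\,GeV, we find
(see Appendix~\ref{appB})
\begin{align}\label{lin}
N(0.5\,{\rm GeV})+0.0219\,\hat c\ \le\ 0.107\,.
\end{align}
The first term is nonnegative. If $T_R\ge10$\,GeV, the scatterings make it at least
$0.0749\,(1-e^{-3.3\hat c})$. Consequently,
\begin{align}\label{darklim}
\hat c<1.5\quad(T_R\ge10\,{\rm GeV})\,,\qquad
\hat c<4.9\quad(T_R\gtrsim0.5\,{\rm GeV})\,.
\end{align}
These limits do not depend on the number or the masses of the dark species. Together with
Table~\ref{tabN}, they cover both negligible and rapid dark interactions. We have not
treated the intermediate regime.

\section{Decays of charmed hadrons\label{hadrons}}

For the decay of a pseudoscalar meson into a vector meson, or of one spin-1/2 baryon into
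another, the branching fraction is~\cite{ST}
\begin{align}
{\cal B}(h\to h'\bar\gamma)=
\frac{\tau_h\,f_{hh'}^2\,\big(m_h^2-m_{h'}^2\big)^3}{2\pi m_h^3}\;C^2\,,
\end{align}
where $\tau_h$ is the parent lifetime and $f_{hh'}$ is the tensor form factor at zero
squared momentum transfer. The other modes of Ref.\,\cite{ST} are likewise proportional to
$C^2$.

In Table~\ref{tabB} we keep the numerical coefficients of that paper, so that the columns
differ only in the limit on $C^2$.\footnote{Two flavor factors deserve attention. The value
of $f_{D^0\omega}$ in Ref.\,\cite{ST} appears not to contain the factor $1/\sqrt2$ from
$\omega\sim(u\bar u+d\bar d)/\sqrt2$. Including it would halve the $\omega$ coefficient and
relax Eq.\,(\ref{BES}) by a factor of two. In addition, isospin gives
$f_{\Xi_c^+\Sigma^+}=\sqrt2f_{\Xi_c^0\Sigma^0}$, which would change one of the $\Xi_c$
coefficients by a factor of two. Neither affects our limits on $C^2$, which involve no
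hadronic form factors.} For the other cases in Table~\ref{tabN} and Eq.\,(\ref{darklim}),
the last column should be multiplied by the corresponding maximum of $\hat c$.

\begin{table}[t]
\caption{Upper limits on branching fractions. The second column gives the coefficients from
Ref.\,\cite{ST}.\label{tabB}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Mode & ${\cal B}/(C^2\,{\rm GeV}^2)$ & Ref.\,\cite{ST} & From Eq.\,(\ref{BES}) &
From Eq.\,(\ref{main})\\ \hline
$D^+\to\rho^+\bar\gamma$ & $4.04\times10^{11}$ & $7.7\times10^{-5}$ & $3.3\times10^{-5}$ & $4.0\times10^{-7}$\\
$D^0\to\rho^0\bar\gamma$ & $7.88\times10^{10}$ & $1.5\times10^{-5}$ & $6.5\times10^{-6}$ & $7.9\times10^{-8}$\\
$D^0\to\omega\bar\gamma$ & $1.34\times10^{11}$ & $2.5\times10^{-5}$ & $1.1\times10^{-5}$ & $1.3\times10^{-7}$\\
$D_s^+\to K^{*+}\bar\gamma$ & $1.89\times10^{11}$ & $3.6\times10^{-5}$ & $1.5\times10^{-5}$ & $1.9\times10^{-7}$\\
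$D^0\to\gamma\bar\gamma$ & $1.61\times10^{9}$ & $3.1\times10^{-7}$ & $1.3\times10^{-7}$ & $1.6\times10^{-9}$\\
$\Lambda_c^+\to p\bar\gamma$ & $8.31\times10^{10}$ & $1.6\times10^{-5}$ & $6.8\times10^{-6}$ & $8.3\times10^{-8}$\\
$\Xi_c^+\to\Sigma^+\bar\gamma$ & $1.54\times10^{11}$ & $2.9\times10^{-5}$ & $1.3\times10^{-5}$ & $1.5\times10^{-7}$\\
$\Xi_c^0\to\Sigma^0\bar\gamma$ & $3.90\times10^{10}$ & $7.4\times10^{-6}$ & $3.2\times10^{-6}$ & $3.9\times10^{-8}$\\
$\Xi_{cc}^{++}\to\Sigma_c(2455)^{++}\bar\gamma$ & $2.96\times10^{11}$ & $5.6\times10^{-5}$ & $2.4\times10^{-5}$ & $3.0\times10^{-7}$\\
$\Xi_{cc}^{++}\to\Sigma_c(2520)^{++}\bar\gamma$ & $1.12\times10^{11}$ & $2.1\times10^{-5}$ & $9.2\times10^{-6}$ & $1.1\times10^{-7}$\\
$B_c^+\to B^{*+}\bar\gamma$ & $3.54\times10^{10}$ & $6.7\times10^{-6}$ & $2.9\times10^{-6}$ & $3.5\times10^{-8}$
\end{tabular}
\end{ruledtabular}
\end{table}

The allowed rates lie far below the sensitivity of about $10^{-5}$ that BESIII has reached.
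At Belle II, Ref.\,\cite{Akopov} estimates $3.6\times10^6$ tagged $D^0$ mesons per
ab$^{-1}$. Such a sample would contain fewer than 0.3 decays $D^0\to\rho^0\bar\gamma$ per
ab$^{-1}$ on average, before the signal efficiency is applied.

\section{Conclusions\label{concl}}

The couplings that let charmed hadrons decay into a massless dark photon also produce dark
radiation shortly before the QCD crossover. We have shown that this contribution cannot be
canceled by other operators and that it grows monotonically with the production rate.
Current measurements of $N_{\rm eff}$, together with leading-order rates, then give
$|\CC|^2+|\CC_5|^2<1.0\times10^{-18}\,{\rm GeV}^{-2}$ for a standard thermal history
beginning above 10\,GeV. The limit stays below $5\times10^{-18}\,{\rm GeV}^{-2}$ for
reheating at a few hundred MeV and for self-thermalized dark sectors.

The corresponding branching fractions are of order $10^{-7}$ at most, or $10^{-6}$ in the
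least restrictive cases, compared with the few times $10^{-5}$ allowed until now. Laboratory
searches remain valuable because they need no cosmological assumption. A massless dark
photon seen near their present sensitivity would indicate very low reheating, late entropy
production, or some other departure from the histories considered here. The natural next
step in the theory is a complete ${\cal O}(\alpha_s)$ calculation of the rate at
$T\sim0.3$\,GeV with the charm mass retained.

\appendix

\section{Matrix elements and thermal rates\label{appA}}

Up to a phase, the vertex from Eq.\,(\ref{L}) is $2X\slashed\varepsilon\slashed k$, where
$X=\CC+\gamma_5\CC_5$. We choose real polarization vectors, with $\varepsilon\cdot k=0$ and
$\varepsilon^2=-1$.

For $\bar\gamma(k)\,u(p)\to c(p+k)$, the mass-shell condition is $2p\cdot k=m_c^2$, since
the thermal masses cancel in the difference. We use
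$\slashed k(\slashed p+M)\slashed k=2\,p\cdot k\,\slashed k$ for any $M$, and
$\slashed\varepsilon\slashed k\slashed\varepsilon=\slashed k$. The sum over spins and
polarizations for one color is then
\begin{align}\label{M2}
\sum|{\cal M}|^2=64\,C^2(p\cdot k)^2=16\,C^2m_c^4\,.
\end{align}
In vacuum this gives the width $\Gamma(c\to u\bar\gamma)=C^2m_c^3/(2\pi)$.

We average over the two polarizations of $\bar\gamma$, sum over three colors and over quarks
and antiquarks, and subtract emission from absorption. With $E$ the energy of the $u$ quark,
\begin{align}
\Gamma_{\rm dec}&=\frac{48\,C^2m_c^4}{2k}\int\frac{d^3p}{(2\pi)^32E}\,
2\pi\,\delta\big(2p\cdot k-m_c^2\big)
\Big[n_F\Big(\frac ET\Big)-n_F\Big(\frac{E+k}T\Big)\Big]\nonumber\\
&=\frac{3\,C^2m_c^4}{\pi k^2}\int_{E_0}^\infty dE\,
\Big[n_F\Big(\frac ET\Big)-n_F\Big(\frac{E+k}T\Big)\Big]\,.
\end{align}
The delta function sets $E-|{\bf p}|\cos\theta=\lambda\equiv m_c^2/(2k)$. This has a
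solution for $E\ge E_0=(\lambda^2+m_\infty^2)/(2\lambda)$. The last integral gives
Eq.\,(\ref{Gdec}).

Next consider $c(p_1)\,\bar u(p_2)\to g(l)\,\bar\gamma(k)$ with massless quarks. Let $e$ be
the gluon polarization and $g^2=4\pi\alpha_s$. Up to a phase, the two diagrams give
\begin{align}
{\cal M}&=2gT^a\,\bar v(p_2)X\bigg[
\frac{\slashed\varepsilon\slashed k\,(\slashed p_1-\slashed l)\,\slashed e}{(p_1-l)^2}
+\frac{\slashed e\,(\slashed p_1-\slashed k)\,\slashed\varepsilon\slashed k}{(p_1-k)^2}
\bigg]u(p_1)\nonumber\\
&=2gT^a\,\bar v(p_2)X\big[\slashed\varepsilon_2\slashed e
+\slashed e\slashed\varepsilon_1\big]u(p_1)\,,\qquad
\varepsilon_i=\varepsilon-k\,\frac{\varepsilon\cdot p_i}{k\cdot p_i}\,,
\end{align}
where the second line follows from the Dirac equation. The amplitude vanishes for $e\to l$,
so the gluon polarization sum may be replaced by $-g^{\mu\nu}$.

Because $\varepsilon_i\cdot p_i=0$ and $\varepsilon_i^2=-1$, each term in the brackets
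contributes $2\,{\rm Tr}(\slashed p_1\slashed p_2)=4(k+l)^2$ to the squared trace. Their
interference contains
$\gamma^\mu\slashed p_1\slashed\varepsilon_1\gamma_\mu=4\,p_1\cdot\varepsilon_1$ and
vanishes. With two choices of $\varepsilon$ and ${\rm Tr}\,T^aT^a=4$, we arrive at
\begin{align}
\sum|{\cal M}|^2=256\,g^2C^2\,(k+l)^2\,.
\end{align}

By crossing, the two channels $\bar\gamma g\to c\bar u,\,u\bar c$ each have
$\sum|{\cal M}|^2=256\,g^2C^2s$. The four channels with a quark or antiquark target each have
$256\,g^2C^2(-t)$, where $t$ is the squared momentum transfer between the bosons.

Let $y$ be the target energy and $b_1,b_2$ the final energies, all in units of $T$. For a
quark target the statistical factor is
\begin{align}
n_F(y)\,[1-n_F(b_1)]\,[1+n_B(b_2)]\ge\tfrac12\,n_F(y)\,.
\end{align}
For a gluon target, $b_1+b_2\ge y$ implies
$(1+e^{-b_1})(1+e^{-b_2})\le2(1+e^{-b_1-b_2})\le2(1+e^{-y})$, and so
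\begin{align}
n_B(y)\,[1-n_F(b_1)]\,[1-n_F(b_2)]\ge\frac{e^{-y}}{2(1-e^{-2y})}\ge\tfrac12\,e^{-y}\,.
\end{align}
These lower bounds do not depend on the final momenta. The two-body phase space is
$1/(8\pi)$, and the angular averages are $\langle-t\rangle=s/2$ and
$\langle s\rangle=2k|{\bf p}|$. Including the factor $1/(2k)$ and the polarization average,
we get
\begin{align}
\Gamma_{\rm abs}\ \ge\ \frac{8g^2C^2}{\pi}\int\frac{d^3p}{(2\pi)^3}\,\big[e^{-y}+n_F(y)\big]
=\frac{8g^2C^2T^3}{\pi^3}\Big[1+\frac{3\zeta(3)}4\Big]\,,
\end{align}
which leads to Eq.\,(\ref{Gsc}).

\section{Numerical evaluation\label{appB}}

At $\log_{10}(T/{\rm MeV})=2.4$, 2.5, 3.0 and 4.0, the table of Ref.\,\cite{Borsanyi} gives
$g_\rho=47.83$, 53.04, 73.48, 83.10 and $g_s=45.07$, 50.66, 72.20, 83.00. Below 1\,GeV we
interpolate quadratically in $\log T$ through the first three points.

We divide the range from 1 to 0.251\,GeV into six intervals, $i=1,\dots,6$, of width 0.1 in
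$\log_{10}T$. In each we hold $\Gamma/H$ and $n$ at their midpoint values. The expansion
across an interval is $\Delta\ln a=|\Delta\ln T|+\frac13|\Delta\ln g_s|$. The scattering era
of Eq.\,(\ref{tau0}) is labeled $i=0$.

For the momentum integral we use four-point Gauss--Laguerre quadrature with weight
$q^2e^{-q}$, whose nodes and weights are
\begin{align}
q_j&=1.2268,\ \ 3.4125,\ \ 6.9027,\ \ 12.458\,,\nonumber\\
w_j&=0.72552,\ \ 1.06342,\ \ 0.20670,\ \ 0.004355\,.
\end{align}
Then $\dN=\sum_jy_j$, where $y_j=W_jf(q_j)$ and $W_j=(15N_0/\pi^4)\,w_jq_je^{q_j}$. Define
\begin{align}
\nu_{ij}=W_j\,n_B(q_jr_i)\,,\qquad
\hat c\,t_{ij}=\frac{\Gamma_{\rm dec}(q_jr_iT_i,\,T_i)}{H(T_i)}\,(\Delta\ln a)_i\,,\qquad
\hat c\,t_{0j}=\tau_0(q_j)\,.
\end{align}
Their values appear in Table~\ref{tabQ}. In interval $i$, Eq.\,(\ref{kin}) makes the
replacement
\begin{align}\label{step}
y_j\ \to\ \nu_{ij}-(\nu_{ij}-y_j)\,e^{-\hat c\,t_{ij}}\,.
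\end{align}
The four rows of Table~\ref{tabN} follow by starting from $y_j=0$ at $i=0$, 1, 5 and 6,
respectively. For example, $\hat c=1$ with all intervals included gives
$10^3y_j=21.16$, 65.81, 19.78 and 0.46, whose sum is 107.2.

\begin{table}[t]
\caption{Inputs to Eq.\,(\ref{step}). The $\nu_{ij}$ are in units of $10^{-3}$.\label{tabQ}}
\begin{ruledtabular}
\begin{tabular}{ccccccccccccc}
$i$ & $T_i$ (GeV) & $g_s$ & $g_\rho$ & $\Delta\ln a$ & $t_{i1}$ & $t_{i2}$ & $t_{i3}$ &
$t_{i4}$ & $\nu_{i1}$ & $\nu_{i2}$ & $\nu_{i3}$ & $\nu_{i4}$\\ \hline
0 & 2--10 & 83.0 & 83.1 & --     & 3.39  & 4.64  & 4.80  & 4.80  & 17.61 & 44.54 & 12.46 & 0.29\\
1 & 0.891 & 70.5 & 71.9 & 0.2466 & 0.075 & 0.004 & 0.000 & 0.000 & 19.41 & 54.51 & 18.56 & 0.59\\
2 & 0.708 & 66.9 & 68.3 & 0.2496 & 0.174 & 0.018 & 0.001 & 0.000 & 20.03 & 58.12 & 21.05 & 0.74\\
3 & 0.562 & 62.8 & 64.4 & 0.2532 & 0.321 & 0.060 & 0.007 & 0.000 & 20.77 & 62.62 & 24.36 & 0.96\\
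4 & 0.447 & 58.2 & 60.2 & 0.2574 & 0.441 & 0.151 & 0.029 & 0.004 & 21.68 & 68.27 & 28.84 & 1.30\\
5 & 0.355 & 53.3 & 55.5 & 0.2626 & 0.383 & 0.296 & 0.084 & 0.018 & 22.80 & 75.48 & 35.06 & 1.85\\
6 & 0.282 & 47.9 & 50.5 & 0.2692 & 0.158 & 0.432 & 0.190 & 0.058 & 24.19 & 84.82 & 43.98 & 2.78
\end{tabular}
\end{ruledtabular}
\end{table}

The discretization error is small compared with the physical uncertainties. The sums
$\sum_j\nu_{ij}$ reproduce $N_{\rm eq}(T_i)$ to better than 0.1\%. In the example above,
splitting the last interval in two changes the dominant term $y_2$ by 0.1\%. The final ratio
$f/n_B(q)$ is also smooth: it equals 0.95, 1.03, 1.08, 1.08, 0.99, 0.85 and 0.70 at $q=0.6$,
1.23, 2, 3.41, 5, 6.90 and 9.

For Sec.\,\ref{dark}, the condition $\xi\le1.0025$ gives $W_jf(q_j)\le\bar\nu_j$, with
$10^3\bar\nu_j=20.63$, 61.76, 23.71 and 0.91. The integral of Eq.\,(\ref{flow}) is therefore
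at least
\begin{align}
\hat c\,\sum_{i=4}^6\sum_{j=1}^4t_{ij}\,(\nu_{ij}-\bar\nu_j)
=(1.60+5.87+14.49)\times10^{-3}\,\hat c\,,
\end{align}
which gives Eq.\,(\ref{lin}).

During the scattering era, $1-e^{-q_j}>0.70$ at every node. Let $\sigma$ be the accumulated
optical depth of Eq.\,(\ref{tau0}) with this common factor, so that it runs from 0 to more
than $3.3\,\hat c$. As long as $N<\sum_j\nu_{0j}=0.0749$, Eqs.\,(\ref{xi}) and (\ref{flow})
give $dN/d\sigma\ge0.0749-N$. Hence $N\ge0.0749\,(1-e^{-3.3\hat c})$ at 2\,GeV. Since
$N_{\rm eq}\ge0.0749$ at all later times, $N$ cannot afterwards drop below this value.

\end{document}
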